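\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,left=1.3in,right=1.3in,top=1.0in,bottom=1.2in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bern}{\mathrm{Bern}}

\title{Sampling Edges Uniformly Without Knowing Their Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many sublinear graph algorithms need random edges, while the standard access model only provides random vertices, degrees and neighbors. In a graph with $n$ vertices and $m$ edges, an exactly uniform edge can be sampled in expected time $O(\frac{n}{\sqrt m})$, provided that a constant-factor approximation of $m$ is given and is guaranteed to be correct. Eden, Narayanan and T\v{e}tek, who proved this, left open whether the assumption can be removed.

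We remove it. Our algorithm is told nothing about $m$, returns an exactly uniform edge on every input, and takes expected time $O(\frac{n}{\sqrt m})$.

We also determine the cost of $s$ independent, exactly uniform edges. It is $\Theta(\min\{n,\frac{sn}{\sqrt m}\}+s)$, and the lower bound holds on every individual graph, even if $m$ is known within a factor of two. The known algorithms whose cost grows like $\sqrt s$ therefore cannot be made exact.
\end{abstract}

\section{Introduction}
A sublinear-time algorithm sees only a small part of its input, so what it can achieve depends on the queries it is offered. For graphs, the \emph{standard model} offers random vertices, degrees and neighbors. Several algorithms for counting and sampling subgraphs \cite{ABGPRY,AKK,FGP} work in an \emph{extended model}, which also offers uniformly random edges. To run them in the standard model, one has to produce the random edges from the other queries.

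Eden and Rosenbaum \cite{ER} showed that an approximately uniform edge can be sampled in sublinear time, proved a lower bound of $\Omega(\frac n{\sqrt m})$, and asked about exact sampling. T\v{e}tek \cite{Tetek} gave an exact algorithm with expected running time $O(\frac n{\sqrt m}\log n)$. Eden, Narayanan and T\v{e}tek \cite{ENT} then improved this to the optimal $O(\frac n{\sqrt m})$.

Both exact algorithms need to be told $m$, at least approximately, because they use a degree threshold of order $\sqrt m$. An approximate sampler can estimate $m$ on its own and count the chance of a bad estimate as part of its error. An exact sampler has no error to spend. The graph may contain a dense part that the estimator happens to miss, in which case the threshold is too low and the output may be biased. Removing the assumption is posed as an open problem in \cite{ENT}. Without it, the only exact methods we are aware of are the two obvious ones: reading all degrees in time $O(n)$, and rejection sampling with threshold $n$ in expected time $O(n^2/m)$.

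We solve this problem by giving an exact algorithm that needs no information about $m$ and runs in expected time $O(\frac n{\sqrt m})$. We then show that when many exact samples are wanted, nothing is asymptotically better than either repeating this algorithm or reading all degrees. This settles, up to a constant factor, the cost of simulating any given number of random edge queries without error in the standard model.

\section{Preliminaries}\label{sec:prelim}
The input is a simple undirected graph $G$ on the vertex set $[n]$ with $m\ge1$ edges. As in \cite{ENT}, the algorithm knows $n$. It may pick a uniformly random vertex, query the degree $d(v)$ of a vertex $v$, and query the $j$-th neighbor of $v$. We write $\Gamma(v)$ for the set of neighbors of $v$. Queries and arithmetic operations take constant time, and so does drawing a uniform integer or a Bernoulli or geometric variable with a computed parameter.

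\begin{definition}
An algorithm \emph{samples $s$ edges with error $\delta$} on $G$ if the distribution of its output is within total variation distance $\delta$ of that of $s$ independent uniformly random edges of $G$. It samples them \emph{exactly} if $\delta=0$.
\end{definition}

In the algorithms, we view an edge $uv$ as two directed edges $(u,v)$ and $(v,u)$. It is enough to sample uniformly from these $2m$ directed edges. Put
\[
N=\frac{n}{\sqrt m},\qquad L=\max\{1,\lfloor N/2\rfloor\}.
\]
As $m\le n^2/2$, we have $N>1$ and $N/4\le L\le N$. Following \cite{ER}, up to the constant, a vertex is \emph{light} if its degree is at most $2\sqrt m$, and \emph{heavy} if not. These notions appear only in the analysis. Our algorithms do not know $N$ or $L$ and cannot tell which vertices are light.

\begin{observation}\label{obs:light}
\begin{enumerate}
\item[(i)] At least half of the neighbors of any heavy vertex are light.
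\item[(ii)] The degrees of the light vertices sum to at least $2m/3$.
\item[(iii)] If $u$ is light and $1\le \ell\le L$, then $\ell\, d(u)\le n$.
\end{enumerate}
\end{observation}
\begin{proof}
There are at most $2m/(2\sqrt m)=\sqrt m$ heavy vertices, and each has more than $2\sqrt m$ neighbors. This gives (i). Let $D$ be the sum in (ii). The number of edges between light and heavy vertices is at most $D$, and by (i) it is at least $(2m-D)/2$. Hence $D\ge 2m/3$. In (iii), either $L=1$ and we use $d(u)\le n$, or $L\le N/2$ and $\ell\,d(u)\le \frac N2\cdot2\sqrt m=n$.
\end{proof}

We use Wald's identity in the following form. Suppose that a subroutine has expected cost at most $c$, that each call uses fresh randomness, and that whether a call is made depends only on the past. Then the expected total cost is at most $c$ times the expected number of calls.

Our other tool is the linear Bernoulli factory of Huber \cite[Theorem~1]{Huber}. Given $C>1$, $\epsilon\in(0,1)$, and independent samples from $\Bern(q)$ for an unknown $q$ with $Cq\le1-\epsilon$, it outputs a sample from $\Bern(Cq)$. It uses $O(C/\epsilon)$ samples in expectation and does constant work per sample. We need the following consequence, whose derivation is that of Lee, Doucet and {\L}atuszy\'nski \cite[Proposition~1]{LDL}.

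\begin{lemma}\label{lem:factory}
There is an algorithm that, given independent samples from $\Bern(\rho)$ for an unknown $\rho\in[\frac18,1]$, outputs a sample from $\Bern(\frac1{16\rho})$. Its expected number of samples and its expected additional time are bounded by an absolute constant.
\end{lemma}
\begin{proof}
Negating the samples gives $\Bern(q)$ for $q=1-\rho$. For $C=\frac{16}{15}$ we have $Cq\le\frac{14}{15}$, so Huber's factory applies with $\epsilon=\frac1{15}$. Draw $J\ge 0$ with $P[J=j]=\frac1{16}(\frac{15}{16})^j$, run the factory $J$ times, and output $1$ if all runs return $1$. This happens with probability $\frac1{16}\sum_{j\ge0}q^j=\frac1{16\rho}$. The cost bound follows from $\E[J]=15$.
\end{proof}

\section{Our results}
In Section~\ref{sec:approx}, we show how to sample a vertex with probability within a fixed constant factor of $d(v)/2m$, without knowing $m$. The guarantee holds for every vertex of every graph and does not rely on any estimate being accurate. In Section~\ref{sec:exact}, we cancel the remaining bias. This gives our main result, Theorem~\ref{thm:main}: \emph{an exactly uniform edge can be sampled in expected time $O(\frac n{\sqrt m})$ with no knowledge of $m$}.

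In Section~\ref{sec:many}, we turn to $s$ samples. We give an exact algorithm, again with no knowledge of $m$, whose expected running time is
\[
O\Big(\min\Big\{n,\frac{sn}{\sqrt m}\Big\}+s\Big).
\]
We then prove that for $m\le n^2/64$ and $\delta$ below an absolute constant, sampling $s$ edges with error $\delta$ takes
\[
\Omega\Big(\min\Big\{n,\ \frac n{\sqrt m}\sqrt{s\cdot\min\{s,\ln(1/\delta)\}}\Big\}\Big)
\]
queries (Theorem~\ref{thm:lower}). Setting $\delta=0$ shows that our algorithm is optimal on each input graph. The best previous lower bound was $\Omega(\sqrt s\frac n{\sqrt m}+s)$, in the sublinear range and for worst-case graphs \cite{TT}. Our lower bound allows the algorithm to know $m$ within a factor of two. It does not cover algorithms that are promised the exact value of $m$.

\subsection{Techniques}
The basic step is the rejection sampling of \cite{ER}. At \emph{level} $\ell$, we pick a random vertex $u$, keep it with probability $\min\{1,\ell d(u)/n\}$, and return a random edge leaving it. Edges leaving vertices of degree at most $n/\ell$ are then all equally likely, and the other edges are less likely. High levels succeed more often, but only levels up to $L$ are sure to treat all light vertices equally. If $L$ is known, one can work at that level and reach heavy vertices through their light neighbors. The resulting bias is bounded, and \cite{ENT} removes it with a Bernoulli factory.

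As we do not know $L$, we raise the level slowly until an attempt succeeds. We may overshoot, but beyond $L$ each attempt succeeds with probability $\Omega(1/L)$. So the levels up to $L$ account for a constant fraction of the total sampling weight, and the bias is still bounded. The difficulty is that the bias now depends on the distribution of the stopping time, and hence on the whole graph. To cancel it, we need to draw a level $\ell$ with probability proportional to $\ell$ times the expected number of attempts made at level $\ell$. This is not the distribution of the level at which the process stops, and we cannot compute it.

We obtain it by letting the edges race against an \emph{alarm}, which goes off with probability proportional to the current level. The alarm behaves like a bundle of imaginary edges that are treated fairly at all levels. Conditioned on the alarm winning, the level has exactly the distribution we need. Thus the same race supplies both the biased samples and the coins that correct them. The strength of the alarm is set by a crude estimate of $N$. Every value of this estimate gives an exact sampler, and a bad value only costs time.

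For the lower bound, we hide $\Theta(m)$ new edges on $\Theta(\sqrt m)$ random vertices. An algorithm making $\tau$ queries overlooks them with probability $e^{-O(\tau/N)}$, whereas $s$ uniform samples avoid them with probability $e^{-\Omega(s)}$. An exact algorithm has to respect this comparison however small the two probabilities are, which forces $\tau=\Omega(sN)$.

\section{Related results}
The closest work is \cite{ENT}, from which we take the idea of correcting a bounded bias by a Bernoulli factory for the reciprocal. The factory used there is that of Nacu and Peres \cite{NP}. The earlier exact algorithm of \cite{Tetek} builds on the random walks that Eden, Ron and Rosenbaum \cite{ERR} designed for graphs of bounded arboricity. Adar and Levi \cite{AL} sample approximately uniform edges with unknown $m$ when independent-set queries are available. The number of edges itself can be estimated with bounded error probability by the algorithms of Feige \cite{Feige} and of Goldreich and Ron \cite{GR}.

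Our alarm is similar in spirit to the artificial atom that Brockwell and Kadane \cite{BK} add to a Markov chain, which \cite{LDL} combines with Bernoulli factories to obtain perfect samples. There, the atom marks regeneration times. Here, it is used to sample the level.

Eden, Mossel and Rubinfeld \cite{EMR} sample $s$ approximately uniform edges in time $\tilde O(\sqrt s\frac n{\sqrt m}+s)$ for constant accuracy. T\v{e}tek and Thorup \cite{TT} show that this is nearly optimal. With hash-ordered neighbor access, they also obtain the same running time for an algorithm whose samples are exactly uniform with high probability. Hiding a small clique is the usual way to prove lower bounds in this area \cite{GR,ER,TT}. What we add is the comparison of exponentially small probabilities on an arbitrary base graph.

\section{Approximate sampling}\label{sec:approx}
In this section, we build a procedure that samples vertices with probabilities proportional to their degrees, up to a constant factor. It is made of the three routines below. Algorithm~\ref{alg:attempt} is a single attempt at a positive integer level $\ell$. Algorithm~\ref{alg:pilot} produces a crude estimate $t$ of $N$. Algorithm~\ref{alg:race} is the race.

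\begin{algorithm}[ht]
\DontPrintSemicolon
Pick a uniformly random vertex $u$ and query $d(u)$\;
With probability $\min\{1,\ell\,d(u)/n\}$, return $(u,v)$ for a uniformly random $v\in\Gamma(u)$\;
Otherwise, fail\;
\caption{\texttt{Attempt($\ell$)}}\label{alg:attempt}
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\For{$t=1,2,\dots$}{
If \texttt{Attempt($t$)} succeeds, return $t$\;
}
\caption{\texttt{Pilot}}\label{alg:pilot}
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\For{$i=1,2,\dots$}{
$\ell_i\leftarrow\min\{\lceil i/256\rceil,\ t^2\}$\;
Toss a fair coin\;
On heads, with probability $\ell_i/t^2$, return ``alarm at level $\ell_i$''\;
On tails, call \texttt{Attempt($\ell_i$)}, and if it succeeds, return its edge\;
}
\caption{\texttt{Race($t$)}}\label{alg:race}
\end{algorithm}

Isolated vertices are never part of an output, and we leave them out of all sums and statements about vertices below. Define
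\[
w_\ell(u)=\min\Big\{1,\frac{n}{\ell\,d(u)}\Big\},
\]
and let $p(\ell)$ be the probability that \texttt{Attempt($\ell$)} succeeds.

\begin{observation}\label{obs:attempt}
\texttt{Attempt($\ell$)} returns each directed edge $(u,v)$ with probability $\ell\,w_\ell(u)/n^2$. Moreover, $p(\ell)\le 2\ell/N^2$ for all $\ell$, and $p(\ell)\ge\frac1{24L}$ for all $\ell\ge L$.
\end{observation}
\begin{proof}
The probability of returning $(u,v)$ is $\frac1n\cdot\min\{1,\frac{\ell d(u)}n\}\cdot\frac1{d(u)}=\ell\,w_\ell(u)/n^2$. Summing over the $2m$ directed edges gives the upper bound on $p(\ell)$. By Observation~\ref{obs:light}(iii), $w_L(u)=1$ for light $u$. As $p$ is non-decreasing, Observation~\ref{obs:light}(ii) and $N\le4L$ give, for $\ell\ge L$,
\[
p(\ell)\ge p(L)\ge\frac{2m}3\cdot\frac L{n^2}=\frac{2L}{3N^2}\ge\frac1{24L}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pilot}
\texttt{Pilot} takes time $O(t)$, where $t$ is its output, and
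\[
\E[t]=O(N),\qquad \E[t^2]=O(N^2),\qquad \E[1/t]\le 3/N.
\]
\end{lemma}
\begin{proof}
Each attempt takes constant time. By Observation~\ref{obs:attempt}, $t$ is stochastically dominated by $L$ plus a geometric variable with mean $24L$. This gives the first two bounds. For the third, $P[t=i]\le p(i)\le 2i/N^2$, so
\[
\E[1/t]\le\sum_{1\le i\le N}\frac1i\cdot\frac{2i}{N^2}+\frac1N\le\frac3N.\qedhere
\]
\end{proof}

For the rest of this section, $t$ is an \emph{arbitrary} fixed positive integer. Let $a_i$ be the probability that \texttt{Race($t$)} reaches step $i$, that is, the $i$-th iteration of its loop. Then $a_1=1$ and
\[
a_{i+1}=a_i(1-h_i),\qquad\text{where}\quad h_i=\frac12\Big(\frac{\ell_i}{t^2}+p(\ell_i)\Big).
\]

\begin{lemma}\label{lem:length}
The expected number of steps of \texttt{Race($t$)} is at most $304\min\{t,L\}$.
\end{lemma}
\begin{proof}
For $i\ge256t$ we have $\ell_i\ge t$ and hence $h_i\ge\frac1{2t}$. The expected number of steps is thus at most $256t+2t$. This proves the lemma if $t<L$. If $t\ge L$, then for $i\ge256L$ we have $\ell_i\ge L$, and so $h_i\ge\frac1{48L}$ by Observation~\ref{obs:attempt}. This gives the bound $256L+48L$.
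\end{proof}

In particular, the race ends with probability one, and $Z=\sum_{i\ge1}a_i\ell_i$ is positive and finite. Let $\Lambda$ be a random level with distribution
\[
P[\Lambda=\ell]=\frac1Z\sum_{i:\,\ell_i=\ell}a_i\ell_i,
\]
and define
\[
\psi(u)=\E[w_\Lambda(u)]\in[0,1],\qquad \Psi=\sum_u d(u)\psi(u).
\]
All of these depend on $t$ and $G$. The next lemma says that $\Lambda$ governs both kinds of outcome of the race.

\begin{lemma}\label{lem:race}
\texttt{Race($t$)} returns an alarm with probability $\frac Z{2t^2}$, and conditioned on this, the level of the alarm is distributed as $\Lambda$. It returns each directed edge $(u,v)$ with probability $\frac{Z}{2n^2}\psi(u)$.
\end{lemma}
\begin{proof}
An alarm is returned in step $i$ with probability $a_i\ell_i/(2t^2)$. Summing over all $i$, or over those with $\ell_i=\ell$, proves the first statement. By Observation~\ref{obs:attempt}, the edge $(u,v)$ is returned with probability
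\[
\sum_{i\ge1}a_i\cdot\frac12\cdot\frac{\ell_i\,w_{\ell_i}(u)}{n^2}=\frac Z{2n^2}\,\E[w_\Lambda(u)].\qedhere
\]
\end{proof}

The following bound takes the place of knowing $m$. It is essential that it holds for every $t$, however poor an estimate of $N$ it is.

\begin{lemma}\label{lem:key}
We have $P[\Lambda\le L]\ge\frac12$. Consequently, $\psi(u)\ge\frac12$ for every light vertex $u$, and $m/3\le\Psi\le2m$.
\end{lemma}
\begin{proof}
If $t^2\le L$, then $\Lambda\le L$ always. Assume that $t^2>L$ and put $b=256L$. The first $b$ steps use each of the levels $1,\dots,L$ exactly $256$ times. As $a_i$ is non-increasing,
\[
\sum_{i\le b}a_i\ell_i\ge 256\,a_b\,(1+\dots+L)\ge128\,a_bL^2.
\]
Let $\eta=\frac1{48L}$. For $i\ge b$ we have $\ell_i\ge L$, so $h_i\ge\eta$ by Observation~\ref{obs:attempt}. Hence $a_{b+j}\le a_b(1-\eta)^j$ for $j\ge1$. Also, $\ell_{b+j}\le L+\lceil j/256\rceil\le2L+j/256$. Therefore
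\[
\sum_{i>b}a_i\ell_i\le a_b\sum_{j\ge1}(1-\eta)^j\Big(2L+\frac j{256}\Big)\le a_b\Big(\frac{2L}\eta+\frac1{256\,\eta^2}\Big)=105\,a_bL^2.
\]
So the first $b$ steps contribute at least half of $Z$, which proves that $P[\Lambda\le L]\ge\frac12$.

For light $u$, Observation~\ref{obs:light}(iii) gives $w_\Lambda(u)=1$ whenever $\Lambda\le L$, and thus $\psi(u)\ge\frac12$. The bounds on $\Psi$ follow from Observation~\ref{obs:light}(ii) and from $\psi\le1$.
\end{proof}

Let \texttt{Next\_edge($t$)} run independent copies of \texttt{Race($t$)} until one returns an edge, and output that edge. Let \texttt{Next\_alarm($t$)} do the same until one returns an alarm, and output its level. Write
\[
\kappa(t)=N+\frac{t^2}N+\frac{N^2}t.
\]

\begin{lemma}\label{lem:next}
\texttt{Next\_edge($t$)} returns each directed edge $(u,v)$ with probability $\psi(u)/\Psi$, and the output of \texttt{Next\_alarm($t$)} is distributed as $\Lambda$. Both take expected time $O(\kappa(t))$.
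\end{lemma}
\begin{proof}
The distributions are given by Lemma~\ref{lem:race}. By the same lemma, a race returns an edge with probability $\alpha=Z\Psi/(2n^2)$ and an alarm with probability $\beta=Z/(2t^2)$. We have $\alpha+\beta=1$, so Lemma~\ref{lem:key} bounds the expected numbers of races by
\[
\frac1\alpha=1+\frac{n^2}{t^2\Psi}\le1+\frac{3N^2}{t^2}
\qquad\text{and}\qquad
\frac1\beta=1+\frac{t^2\Psi}{n^2}\le1+\frac{2t^2}{N^2}.
\]
One race takes expected time $O(\min\{t,N\})$ by Lemma~\ref{lem:length}. By Wald's identity, the two expected running times are $O(N+N^2/t)$ and $O(N+t^2/N)$.
\end{proof}

An edge leaving a heavy vertex may still be much too unlikely. We deal with this by using both endpoints. Let \texttt{Propose($t$)} call \texttt{Next\_edge($t$)} and return one of the two endpoints of the resulting edge, each with probability $\frac12$. Define
\begin{equation}\label{eq:rho}
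\rho(x)=\frac12\,\psi(x)+\frac1{2d(x)}\sum_{y\in\Gamma(x)}\psi(y).
\end{equation}

\begin{theorem}\label{thm:approx}
For every positive integer $t$, \texttt{Propose($t$)} takes expected time $O(\kappa(t))$ and returns each vertex $x$ with probability $d(x)\rho(x)/\Psi$. Moreover, $\frac18\le\rho(x)\le1$ for all $x$.
\end{theorem}
\begin{proof}
The running time is that of Lemma~\ref{lem:next}. The vertex $x$ can be obtained from $(x,y)$ or from $(y,x)$ for $y\in\Gamma(x)$, so it is returned with probability
\[
\frac12\sum_{y\in\Gamma(x)}\frac{\psi(x)+\psi(y)}\Psi=\frac{d(x)\rho(x)}\Psi.
\]
Since $\psi\le1$, we have $\rho(x)\le1$. If $x$ is light, then the first term of \eqref{eq:rho} is at least $\frac14$ by Lemma~\ref{lem:key}. If $x$ is heavy, then at least $d(x)/2$ of its neighbors are light by Observation~\ref{obs:light}(i), so the second term is at least $\frac18$.
\end{proof}

\section{Exact sampling}\label{sec:exact}
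We now cancel the factor $\rho(x)$ by accepting a proposed vertex $x$ with probability $\frac1{16\rho(x)}$. We cannot compute $\rho(x)$, but by Lemma~\ref{lem:factory} it suffices to toss coins with this bias. Algorithm~\ref{alg:coin} produces such coins from alarms, and Algorithm~\ref{alg:exact} is the sampler. Neither uses $m$.

\begin{algorithm}[ht]
\DontPrintSemicolon
With probability $\frac12$ let $y=x$, and otherwise let $y$ be a uniformly random neighbor of $x$\;
$\ell\leftarrow$ \texttt{Next\_alarm($t$)}\;
Return $1$ with probability $\min\{1,n/(\ell\,d(y))\}$, and $0$ otherwise\;
\caption{\texttt{Coin($t,x$)}}\label{alg:coin}
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
$t\leftarrow$ \texttt{Pilot}\;
$x\leftarrow$ \texttt{Propose($t$)}\;
Run the algorithm of Lemma~\ref{lem:factory}, using independent calls of \texttt{Coin($t,x$)} as its samples\;
If it outputs $1$, return $(x,y)$ for a uniformly random $y\in\Gamma(x)$\;
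Otherwise, continue from line 2 with the same $t$\;
\caption{\texttt{Uniform\_edge}}\label{alg:exact}
\end{algorithm}

\begin{observation}\label{obs:coin}
\texttt{Coin($t,x$)} returns a sample from $\Bern(\rho(x))$ in expected time $O(\kappa(t))$.
\end{observation}
\begin{proof}
By Lemma~\ref{lem:next}, the level $\ell$ is distributed as $\Lambda$, and it is independent of $y$. Given $y$, the output is therefore $1$ with probability $\E[w_\Lambda(y)]=\psi(y)$. Averaging over $y$ gives \eqref{eq:rho}. The time bound also comes from Lemma~\ref{lem:next}.
\end{proof}

\begin{theorem}\label{thm:main}
On every graph with $n$ vertices and $m\ge1$ edges, Algorithm~\ref{alg:exact}, given only $n$, returns an exactly uniform edge in expected time $O(\frac n{\sqrt m})$.
\end{theorem}
\begin{proof}
Condition on the value of $t$, and call one pass through lines 2--5 a \emph{round}. The rounds are then independent and identically distributed.

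\paragraph{Uniformity.} By Theorem~\ref{thm:approx}, every proposed vertex $x$ has $\rho(x)\in[\frac18,1]$. So by Observation~\ref{obs:coin} and Lemma~\ref{lem:factory}, line 3 outputs $1$ with probability exactly $\frac1{16\rho(x)}$. A round thus returns a given directed edge $(x,y)$ with probability
\[
\frac{d(x)\rho(x)}\Psi\cdot\frac1{16\rho(x)}\cdot\frac1{d(x)}=\frac1{16\Psi}.
\]
This is the same for all directed edges. The output is therefore uniform conditioned on each value of $t$, and hence also unconditionally.

\paragraph{Running time.} A round succeeds with probability $2m/(16\Psi)\ge\frac1{16}$. It calls \texttt{Propose} once, and \texttt{Coin} $O(1)$ times in expectation. By Wald's identity, the expected time of all rounds together, given $t$, is $O(\kappa(t))$. By Lemma~\ref{lem:pilot}, line 1 takes expected time $O(N)$ and
\[
\E[\kappa(t)]=N+\frac{\E[t^2]}N+N^2\,\E[1/t]=O(N).\qedhere
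\]
\end{proof}

If the graph may have no edges, \texttt{Pilot} can read all degrees once it reaches $t=n$, and stop if they are all zero. This changes its running time by only a constant factor.

\section{On the cost of many exact samples}\label{sec:many}
It is shown in \cite{Tetek} that a polynomially small sampling error has a negligible effect on an algorithm that uses the samples. In this section, we show that allowing no error at all can have a large effect on the cost of producing them. We begin with the upper bound.

\begin{theorem}\label{thm:many}
There is an algorithm that, given only $n$ and $s$, samples $s$ edges exactly in expected time $O(\min\{n,\frac{sn}{\sqrt m}\}+s)$.
\end{theorem}
\begin{proof}
Run \texttt{Pilot} to obtain $t$. If $st\le n$, run Algorithm~\ref{alg:exact} independently $s$ times, in expected time $O(sN)$. If $st>n$, query all degrees and build an alias table \cite{Vose} in time $O(n)$. The table samples a vertex $x$ with probability $d(x)/2m$ in constant time, and a random neighbor of $x$ completes a uniform edge. We do this $s$ times. Either branch gives $s$ independent uniform edges.

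By Lemma~\ref{lem:pilot} and Markov's inequality, applied to $1/t$ and to $t$,
\[
P[st\le n]\le\min\Big\{1,\frac{3n}{sN}\Big\},\qquad P[st>n]\le\min\Big\{1,\frac{s\,\E[t]}n\Big\}.
\]
The two branches thus contribute $O(\min\{sN,n\})$ and $O(\min\{n,sN\}+s)$ to the expected time. \texttt{Pilot} contributes $O(N)$, and $N\le\min\{n,sN\}$.
\end{proof}

In the lower bound, the algorithm may depend arbitrarily on $n$, $m$, $s$ and $\delta$. We also allow it to ask whether two vertices are adjacent, and to read the whole neighborhood of a vertex in one query. We use the convention $\ln(1/0)=\infty$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\delta_0>0$ such that the following holds for all $s\ge1$, $1\le m\le n^2/64$ and $0\le\delta\le\delta_0$. Suppose that $\mathcal A$ samples $s$ edges with error $\delta$ on all $n$-vertex graphs with at least $m$ and at most $2m$ edges. Then on \emph{every} $n$-vertex graph $G$ with $m$ edges, the expected number of queries made by $\mathcal A$ is
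\[
\Omega\Big(\min\Big\{n,\ \frac n{\sqrt m}\sqrt{s\lambda}\Big\}\Big),\qquad\text{where }\lambda=\min\{s,\ln(1/\delta)\}.
\]
\end{theorem}
\begin{proof}
Let $\tau$ be the expected number of queries on $G$. We first treat the case $\lambda\ge80$. We may assume that $\tau<n/16$, as otherwise there is nothing to prove.

\paragraph{Hidden edges.} Put
\[
y=\sqrt{m\lambda/s},\qquad k=\max\{2,\lceil y\rceil\},\qquad r=\lceil k^2/8\rceil.
\]
As $\lambda\le s$, we have $k\le2\max\{1,y\}\le2\sqrt m\le n/4$, and hence $r\le m$. Call a set $X$ of $k$ vertices \emph{sparse} if at most half of its pairs are edges of $G$. A sparse set contains at least $k(k-1)/4\ge k^2/8$ non-adjacent pairs, and so at least $r$ of them. For each sparse $X$, fix a graph $G_X$ obtained from $G$ by turning $r$ such pairs into edges. The adjacency lists of vertices outside $X$ are left as they are.

The graph $G_X$ has $m+r\le2m$ edges, so $\mathcal A$ has error $\delta$ on it. We have $1+z\ge e^{z/2}$ for $z\in[0,1]$, as well as $r\ge y^2/8$ and $\delta\le e^{-\lambda}$. Therefore, for every sparse $X$,
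\begin{equation}\label{eq:avoid}
P[\mathcal A(G_X)\text{ consists of edges of }G]\le\Big(1+\frac rm\Big)^{-s}+\delta\le e^{-sr/(2m)}+\delta\le2e^{-\lambda/16}.
\end{equation}

\paragraph{Overlooking the hidden edges.} Run $\mathcal A$ on $G$, and let $Q$ be the set of vertices that occur as arguments of its queries. Let $\mathcal E$ be the event that $\mathcal A$ makes at most $2\tau$ queries and that its output consists of edges of $G$. By Markov's inequality, $P[\mathcal E]\ge\frac12-\delta\ge\frac25$. A query has at most two vertices as arguments, so on $\mathcal E$ we have $|Q|\le4\tau\le n/4$.

Choose a uniformly random set $X$ of $k$ vertices, independently of the run. Fix a run in $\mathcal E$. Using $k\le n/4$, and $1-z\ge e^{-3z/2}$ for $z\in[0,\frac13]$, we get
\[
P[X\cap Q=\emptyset]=\prod_{j=0}^{k-1}\Big(1-\frac{|Q|}{n-j}\Big)\ge\Big(1-\frac{4|Q|}{3n}\Big)^k\ge e^{-8\tau k/n}.
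\]
Conditioned on avoiding $Q$, the set $X$ is uniform among the $k$-subsets of the remaining $n'\ge3n/4$ vertices. The expected fraction of its pairs that are edges is then at most $m/\binom{n'}2\le4m/n'^2\le\frac19$. By Markov's inequality, $X$ is sparse with conditional probability at least $\frac12$. Altogether,
\[
P[\mathcal E,\ X\cap Q=\emptyset,\ X\text{ is sparse}]\ge\tfrac15\,e^{-8\tau k/n}.
\]

Suppose this event occurs, and run $\mathcal A$ on $G_X$ with the same randomness, including the same random vertices. Queries with no argument in $X$ have the same answers in $G$ and in $G_X$. By induction on the queries, the two runs are identical, so $\mathcal A(G_X)$ consists of edges of $G$. Averaging \eqref{eq:avoid} over $X$, we conclude that
\[
\tfrac15\,e^{-8\tau k/n}\le2e^{-\lambda/16}.
\]
As $\lambda\ge80$, this gives $8\tau k/n\ge\lambda/16-\ln10\ge\lambda/32$. Hence
\[
\tau\ge\frac{\lambda n}{256\,k}\ge\frac1{512}\min\Big\{\lambda n,\frac{\lambda n}y\Big\}\ge\frac1{512}\min\Big\{n,\frac n{\sqrt m}\sqrt{s\lambda}\Big\}.
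\]

\paragraph{Small values of $\lambda$.} Take $\delta_0=e^{-80}/80$. Running $\mathcal A$ independently $80$ times samples $80s$ edges with error $80\delta$, using $80\tau$ queries on $G$ in expectation. For this algorithm, the parameter $\lambda'=\min\{80s,\ln(1/(80\delta))\}$ is at least $80$ and at least $\lambda/2$. Applying the previous case to it proves the theorem.
\end{proof}

\begin{corollary}\label{cor:optimal}
Any algorithm that samples $s$ edges exactly on all $n$-vertex graphs with at least one edge takes expected time $\Omega(\min\{n,\frac{sn}{\sqrt m}\}+s)$ on each of them. The algorithm of Theorem~\ref{thm:many} is thus optimal on every input, up to an absolute constant factor.
\end{corollary}
\begin{proof}
Writing the output takes time $\Omega(s)$. This suffices if $m>n^2/64$, since then $sn/\sqrt m<8s$. Otherwise, we also apply Theorem~\ref{thm:lower} with $\delta=0$.
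\end{proof}

Hash-ordered neighbor access can be simulated with queries for whole neighborhoods, so Theorem~\ref{thm:lower} also holds in the model in which \cite{TT} samples $s$ edges in time $\tilde O(\sqrt s\frac n{\sqrt m}+s)$. The small failure probability of that algorithm therefore cannot be removed. For example, when $m=\Theta(n)$ and $s=\Theta(\sqrt n)$, time $\tilde O(n^{3/4})$ suffices in that model for samples that are uniform with high probability, whereas exact samples need $\Omega(n)$ queries.

\end{document}
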